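# A Short Proof of Compositionality for Higher-Order Abstract GSOS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov, Milius, Schröder, Tsampas and Urbat proved that behavioural equivalence is a congruence for every pointed higher-order GSOS law, under mild conditions on the base category and on the syntax and behaviour functors. We give a short proof of their theorem. It rests on one equation: the behaviour of programs, restricted along an algebra morphism $r$ and observed through an algebra morphism $q$, satisfies a recursion that involves $r$ only through $q\cdot r$. No auxiliary semantics over quotients of the term algebra is needed. The proof also removes the hypothesis on the contravariant argument of the behaviour bifunctor.

## 1 Introduction

In the abstract GSOS framework of Turi and Plotkin [11], the rules of a first-order language form a natural transformation. Behavioural equivalence is then a congruence because the final coalgebra carries an algebra structure that makes the behaviour map a homomorphism. Goncharov et al. [4] extended the framework to higher-order languages. There, behaviour is a bifunctor $B$ of mixed variance, and rules are families

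$$\varrho_{X,Y}\colon \Sigma(X\times B(X,Y))\to B(X,\Sigma^\star(X+Y))$$

that are dinatural in the inputs $X$ and natural in the outputs $Y$. Such a law induces a transition system

$$\gamma\colon \mu\Sigma\to B(\mu\Sigma,\mu\Sigma)$$

on programs. Their main result [4, Thm. 4.12] states that behavioural equivalence on this system is a congruence. The first-order argument is unavailable, since final higher-order bialgebras need not exist.

Their proof forms the quotient $q\colon\mu\Sigma\to Q$ by the congruence that behavioural equivalence generates, and shows that $q$ is a coalgebra morphism. For this purpose it constructs a second semantics $\mu\Sigma\to B(Q,Q)$, compares it with $\gamma$, and transfers equations between the two by cancelling the monomorphism $B(q,\mathsf{id})$. Most of the work lies in this passage through $B(Q,Q)$.

**Contributions.** We show that this passage can be omitted. The quotient $Q$ is presented by two algebra morphisms $r_1,r_2\colon R\to\mu\Sigma$, where $R$ is the free algebra on the equivalent pairs of programs. We take inputs from $R$ instead of $Q$ and consider

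$$d_i=B(r_i,q)\cdot\gamma\cdot r_i\colon R\to B(R,Q)\qquad(i=1,2).$$

A five-line calculation (Lemma 4.2) shows that $d_1$ and $d_2$ satisfy the same recursion. They therefore agree on closed terms, then on the generators of $R$, and then everywhere, which yields the theorem. Since $B(q,\mathsf{id})$ is never cancelled, only $B(\mu\Sigma,-)$ has to preserve monomorphisms.

**Organization.** Section 2 fixes the setting. Section 3 illustrates the idea on a combinator calculus and is not needed later. Section 4 contains the complete proof and compares it with the original one. Section 5 concludes.

**Related work.** The closest work is [4], together with its extended journal version [5]. Numbered references and detailed comparisons are to [4]. From that paper we take the outer frame of the proof: form a reflexive coequalizer of $\Sigma^\star E\rightrightarrows\mu\Sigma$, make it a coalgebra morphism, and apply finality. This frame is a form of coinduction up to congruence [2, 10]. Our calculation uses (di)naturality much as the proof of [4, Lem. 4.13] does, but it applies dinaturality along a morphism *into* $\mu\Sigma$ rather than out of it. What is new is the resulting common recursion for $d_1$ and $d_2$, and its use in place of the second semantics.

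The equation $d_1=d_2$ says that related programs send related inputs to related outputs. This strengthening of the induction hypothesis is familiar from logical relations and from Howe's method [9]. Categorical versions of these techniques are given by Urbat et al. [13], Goncharov et al. [6], Urbat [12], and Hirschowitz and Lafont [8]. They reach further, to weak similarity or behavioural distances, but need additional machinery such as relation liftings, step-indexing or Howe closures. The denotational approach of [7] assumes a locally final coalgebra and a relatively flat law. None of this machinery is used below.

## 2 Preliminaries

### 2.1 Category Theory

**Products and coproducts.** We write $\langle f,g\rangle$ for pairing, $\mathsf{fst}$ for the first projection, $[f,g]$ for copairing, and $\nabla=[\mathsf{id},\mathsf{id}]$. A parallel pair $f,g$ is *reflexive* if $f\cdot s=\mathsf{id}=g\cdot s$ for some $s$. A morphism $h$ *merges* $f,g$ if $h\cdot f=h\cdot g$.

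**Regular categories.** We need one standard fact [3, Ch. 2]. In a regular category, if $e$ is the coequalizer of the kernel pair of $f$, then the unique $m$ with $f=m\cdot e$ is monic.

**Algebras.** For an endofunctor $\Sigma$, a morphism of algebras $h\colon(A,a)\to(A',a')$ is a morphism with $h\cdot a=a'\cdot\Sigma h$. The free algebra on $X$ is $\Sigma^\star X$, with unit $\eta\colon X\to\Sigma^\star X$. Given an algebra $A$ and $f\colon X\to A$, we write $f^\star\colon\Sigma^\star X\to A$ for the unique algebra morphism with $f^\star\cdot\eta=f$. By uniqueness,

$$h\cdot f^\star=(h\cdot f)^\star\qquad\text{and}\qquad f^\star\cdot\Sigma^\star g=(f\cdot g)^\star \tag{2.1}$$

for all algebra morphisms $h\colon A\to A'$ and all morphisms $g\colon X'\to X$.

**Coalgebras.** For an endofunctor $F$, a morphism of coalgebras $h\colon(C,c)\to(C',c')$ is a morphism with $Fh\cdot c=c'\cdot h$. The unique morphism from $(C,c)$ to a final coalgebra is denoted by $\mathsf{coit}\,c$.

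### 2.2 Higher-Order Abstract GSOS

The following definitions and standing assumptions are those of [4].

**Assumptions 2.1.** The category $\mathbb C$ has finite limits and finite colimits. The functor $\Sigma\colon\mathbb C\to\mathbb C$ has the form $V+\Sigma'$ for an object $V$, and has free algebras. Its initial algebra is $(T,\iota)$, where we abbreviate $T=\mu\Sigma$. Finally, $B\colon\mathbb C^{\mathsf{op}}\times\mathbb C\to\mathbb C$ is a functor such that $B(T,-)$ has a final coalgebra $(Z,\zeta)$.

A *pointed object* is an object of $V/\mathbb C$. We suppress the forgetful functor to $\mathbb C$. Every algebra $(A,a)$ is pointed by $a\cdot\mathsf{inl}\colon V\to A$, and algebra morphisms preserve these points.

**Definition 2.2.** A *$V$-pointed higher-order GSOS law* is a family

$$\varrho_{X,Y}\colon \Sigma(X\times B(X,Y))\to B(X,\Sigma^\star(X+Y))$$

that is dinatural in $X\in V/\mathbb C$ and natural in $Y\in\mathbb C$. Explicitly, for all point-preserving $r\colon X\to X'$ and all $q\colon Y\to Y'$,

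$$B(r,\mathsf{id})\cdot\varrho_{X',Y}\cdot\Sigma(r\times\mathsf{id})=B(\mathsf{id},\Sigma^\star(r+\mathsf{id}))\cdot\varrho_{X,Y}\cdot\Sigma(\mathsf{id}\times B(r,\mathsf{id})), \tag{2.2}$$

$$B(\mathsf{id},\Sigma^\star(\mathsf{id}+q))\cdot\varrho_{X,Y}=\varrho_{X,Y'}\cdot\Sigma(\mathsf{id}\times B(\mathsf{id},q)). \tag{2.3}$$

**Definition 2.3.** The *operational model* of $\varrho$ is the morphism $\gamma\colon T\to B(T,T)$ defined by the primitive recursion

$$\gamma\cdot\iota=B(\mathsf{id},\nabla^\star)\cdot\varrho_{T,T}\cdot\Sigma\langle\mathsf{id},\gamma\rangle. \tag{2.4}$$

In [4] this morphism is called $\iota^\clubsuit$. It is a $B(T,-)$-coalgebra, and we put $\mathsf{beh}=\mathsf{coit}\,\gamma\colon T\to Z$.

**Definition 2.4.** *Behavioural equivalence* is the kernel pair $p_1,p_2\colon E\to T$ of $\mathsf{beh}$. It is a *congruence* if the codomain of its coequalizer $e\colon T\to M$ carries a $\Sigma$-algebra structure that makes $e$ an algebra morphism.

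## 3 Combinatory Logic

Consider the calculus $\mathrm{SKI}_u$ of [4], where $B(X,Y)=Y+Y^X$ on sets. Each program either reduces or acts as a function on programs. Typical rules are

$$I\xrightarrow{\,u\,}u,\qquad K'(t)\xrightarrow{\,u\,}t,\qquad \frac{t\to t'}{t\,u\to t'\,u},\qquad \frac{t\xrightarrow{\,u\,}t'}{t\,u\to t'}.$$

Let $\sim$ be bisimilarity, let $\approx$ be the least congruence containing it, and let $Q$ be the algebra of $\approx$-classes. Let $R$ be the set of terms whose variables are pairs of bisimilar programs. Each $x\in R$ yields two programs $x_1$ and $x_2$, by choosing all first or all second components. Both lie in the same class $[x]\in Q$.

Let $d_i(x)\in Q+Q^R$ record the behaviour of $x_i$. It is the class of the reduct if $x_i$ reduces. Otherwise it is the function sending $y\in R$ to the class of the output of $x_i$ on input $y_i$. The rules above become

$$d_i(I)(y)=[y],\qquad d_i(K'(x))(y)=[x],\qquad d_i(x\,y)=\begin{cases}d_i(x)\,[y]&\text{if }d_i(x)\in Q,\\ d_i(x)(y)&\text{if }d_i(x)\in Q^R.\end{cases}$$

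On the right-hand sides, the index $i$ occurs only in recursive calls, and the same holds for the remaining rules. So the terms on which $d_1$ and $d_2$ agree form a subalgebra of $R$.

This subalgebra contains all variable-free terms. Hence $t(y_1)\approx t(y_2)$ whenever the program $t$ acts as a function, where $t(u)$ denotes its output on input $u$. It follows that the subalgebra also contains every variable $(t_1,t_2)$: either both programs reduce, with bisimilar reducts, or both are functions and

$$t_1(y_1)\approx t_1(y_2)\sim t_2(y_2).$$

Thus $d_1=d_2$. Restricting to variable-free inputs shows that $\approx$ is a bisimulation, so it equals $\sim$. The general proof takes the same steps.

## 4 Compositionality of Higher-Order Abstract GSOS

### 4.1 The Congruence Theorem

**Theorem 4.1.** *Let $\varrho$ be a $V$-pointed higher-order GSOS law of $\Sigma$ over $B$. If $\mathbb C$ is regular, $\Sigma$ preserves reflexive coequalizers, and $B(T,-)$ preserves monomorphisms, then behavioural equivalence is a congruence.*

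This contains [4, Thm. 4.12], which assumes more, namely that $B(f,g)$ is monic whenever $f$ is epic and $g$ is monic. The law enters the proof only through the following calculation.

**Lemma 4.2.** *Let $r\colon(R,w)\to(T,\iota)$ and $q\colon(T,\iota)\to(Q,a)$ be algebra morphisms, and put $d=B(r,q)\cdot\gamma\cdot r$. Then $\langle\mathsf{id},d\rangle$ is an algebra morphism from $(R,w)$ to $R\times B(R,Q)$ with the structure*

$$\big\langle\, w\cdot\Sigma\mathsf{fst},\ \ B(\mathsf{id},[q\cdot r,\mathsf{id}]^\star)\cdot\varrho_{R,Q}\,\big\rangle. \tag{4.1}$$

*Proof.* The first component of the required equation is $w=w$. For the second, note that $r$ preserves points, so (2.2) applies to it. Using (2.1) to combine free extensions, we compute

$$
\begin{aligned}
d\cdot w
&=B(r,q)\cdot\gamma\cdot\iota\cdot\Sigma r
&&\text{($r$ algebra morphism)}\\
&=B(r,q\cdot\nabla^\star)\cdot\varrho_{T,T}\cdot\Sigma\langle r,\gamma\cdot r\rangle
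&&\text{by (2.4)}\\
&=B(\mathsf{id},[q,q]^\star)\cdot B(r,\mathsf{id})\cdot\varrho_{T,T}\cdot\Sigma(r\times\mathsf{id})\cdot\Sigma\langle\mathsf{id},\gamma\cdot r\rangle
&&\text{($q$ algebra morphism)}\\
&=B(\mathsf{id},[q\cdot r,q]^\star)\cdot\varrho_{R,T}\cdot\Sigma\langle\mathsf{id},B(r,\mathsf{id})\cdot\gamma\cdot r\rangle
&&\text{by (2.2)}\\
&=B(\mathsf{id},[q\cdot r,\mathsf{id}]^\star)\cdot\varrho_{R,Q}\cdot\Sigma\langle\mathsf{id},d\rangle
&&\text{by (2.3).}\qquad\square
\end{aligned}
$$

The point of the lemma is that (4.1) depends on $r$ only through $q\cdot r$.

*Proof of Theorem 4.1.* Let $e\colon T\to M$ be the coequalizer of $p_1,p_2$. By regularity, $\mathsf{beh}=m\cdot e$ with $m$ monic.

**(1) The quotient algebra.** Let $(R,w)$ be the free algebra $\Sigma^\star E$, let $r_i=p_i^\star\colon R\to T$, and let $s\colon T\to R$ be the unique algebra morphism. By initiality, $r_i\cdot s=\mathsf{id}$. Hence $\Sigma$ preserves the coequalizer $q\colon T\to Q$ of $r_1,r_2$. Since $q\cdot\iota\cdot\Sigma r_i=q\cdot r_i\cdot w$ does not depend on $i$, there is an algebra structure $a\colon\Sigma Q\to Q$ with $a\cdot\Sigma q=q\cdot\iota$. As $p_i=r_i\cdot\eta$, the morphism $q$ merges $p_1,p_2$, so $q=k\cdot e$ for some $k$.

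Put $c=B(\mathsf{id},q)\cdot\gamma\colon T\to B(T,Q)$. The morphism

$$B(\mathsf{id},m)\cdot B(\mathsf{id},e)\cdot\gamma=\zeta\cdot\mathsf{beh}$$

merges $p_1,p_2$, and $B(\mathsf{id},m)$ is monic. Hence $B(\mathsf{id},e)\cdot\gamma$ merges them as well. Composing with $B(\mathsf{id},k)$ gives

$$c\cdot p_1=c\cdot p_2. \tag{4.2}$$

**(2) The morphism $c$ merges $r_1,r_2$.** Put

$$d_i=B(r_i,q)\cdot\gamma\cdot r_i=B(r_i,\mathsf{id})\cdot c\cdot r_i.$$

Since $q\cdot r_1=q\cdot r_2$, Lemma 4.2 shows that $\langle\mathsf{id},d_1\rangle$ and $\langle\mathsf{id},d_2\rangle$ are algebra morphisms from $R$ into the *same* algebra. By initiality of $T$, they agree after precomposition with $s$. Because $r_i\cdot s=\mathsf{id}$, this says that

$$B(r_1,\mathsf{id})\cdot c=B(r_2,\mathsf{id})\cdot c. \tag{4.3}$$

By (4.2) and (4.3), they also agree on generators:

$$d_1\cdot\eta=B(r_1,\mathsf{id})\cdot c\cdot p_1=B(r_2,\mathsf{id})\cdot c\cdot p_2=d_2\cdot\eta.$$

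Since $R$ is free, $d_1=d_2$. Now $B(s,\mathsf{id})\cdot d_i=B(r_i\cdot s,\mathsf{id})\cdot c\cdot r_i=c\cdot r_i$, and so $c\cdot r_1=c\cdot r_2$.

**(3) Finality.** By (2), there is $c'\colon Q\to B(T,Q)$ with $c'\cdot q=c=B(\mathsf{id},q)\cdot\gamma$. Thus $q$ is a coalgebra morphism from $(T,\gamma)$ to $(Q,c')$, and finality gives

$$m\cdot e=\mathsf{beh}=(\mathsf{coit}\,c')\cdot q.$$

Since $m$ is monic, $e$ merges $r_1,r_2$, so $e=l\cdot q$ for some $l$. Then $l\cdot a\cdot\Sigma k\colon\Sigma M\to M$ is the required algebra structure:

$$(l\cdot a\cdot\Sigma k)\cdot\Sigma e=l\cdot a\cdot\Sigma q=l\cdot q\cdot\iota=e\cdot\iota.\qquad\square$$

**Example 4.3.** Theorem 4.1 covers all instances treated in [4]: the deterministic and nondeterministic combinator calculi, and the call-by-name and call-by-value $\lambda$-calculi. Their verification becomes shorter, since the action of $B(-,Y)$ on epimorphisms no longer has to be checked.

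**Example 4.4.** The condition on $B$ is strictly weaker than that of [4]. Let $\mathbb C$ be the regular category of $G$-sets for a nontrivial group $G$, and let $\mathrm{Fix}\,X$ be the set of fixed points of $X$. Put

$$B(X,Y)=Y+Y^{\mathrm{Fix}\,X},$$

where the power carries the pointwise action. Each $B(X,-)$ preserves monomorphisms. It also preserves limits of $\omega^{\mathsf{op}}$-chains and hence has a final coalgebra, by the dual of [1]. However, let $G$ act on itself by translation and trivially on $2$. Then the epimorphism $G\to1$ induces a map from $B(1,2)=2+2$ to $B(G,2)=2+1$, which is not monic.

### 4.2 Comparison with the Original Proof

Steps (1) and (3) have close counterparts in [4]. The saving lies between them, where the original proof proceeds as follows:

1. For an arbitrary algebra $(A,a)$, it constructs a semantics $a^\clubsuit\colon T\to B(A,A)$ by recursion [4, Lem. 4.5].
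2. It shows that $a^\clubsuit$ and $\gamma$ have the same image in $B(T,A)$. This takes a further algebra on $T\times B(T,A)$ and two separate homomorphism verifications [4, Lem. 4.13].
3. For $A=Q$, it cancels $B(q,\mathsf{id})$ and uses the algebra $Q\times B(Q,Q)$ to factor $a^\clubsuit$ through $q$ [4, Lem. 4.15].
4. It uses the comparison from item 2 again to return to $B(T,Q)$.

Here these four stages are replaced by Lemma 4.2 and step (2). There is one auxiliary algebra and one homomorphism verification, which serves both the induction over $T$ and the induction over $R$. The morphisms $d_i$ are plain composites of given morphisms, so nothing other than $\gamma$ needs a recursive behaviour definition.

The longer route does yield something extra. Under its stronger hypothesis, it produces a structure $Q\to B(Q,Q)$ that makes $Q$ a higher-order bialgebra [4, Prop. 4.22]. That statement is not part of the congruence theorem, and we do not reprove it.

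## 5 Conclusions and Future Work

Compositionality of higher-order abstract GSOS follows from one recursion equation and the universal properties of the initial algebra, a free algebra and the final coalgebra. Taking inputs from the algebra that presents the quotient removes both the auxiliary semantics and the contravariant hypothesis on $B$.

Two questions remain. Regularity and preservation of monomorphisms are used only to cancel $m$ and $B(\mathsf{id},m)$, and we do not know whether they can be dropped. It would also be useful to know whether an inequational form of Lemma 4.2 can shorten the congruence proof for weak similarity in [13].
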